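\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AH}{\mathcal{A}_{\mathrm{H}}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Mult}{\mathcal{N}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\acts}{\mathbin{\triangleright}}

\title{On Pure States and Determinacy:\\ Sharp Criteria for Characters of $^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
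\maketitle

\begin{abstract}
A pure state of a commutative $^*$-algebra need not be a character. Sch\"otz showed that it is
one if all states obey a Stieltjes growth condition on sufficiently many elements. We replace
this by a condition on the distributions of generators in the given state alone: the function
$(t-\I)^{-1}$ has polynomial approximations with arbitrarily small $L^2$-error $\epsilon$ and
with $L^4$-norm at most a fixed power of $1/\epsilon$. This is strictly weaker than the density
of the polynomials in $L^4$ required in the Christensen--Schm\"udgen criterion for the
multidimensional moment problem, which is thereby improved as well. The result is sharp in two
respects: no superpolynomial bound suffices, and neither does density in $L^p$ for all $p<4$.
We also show that a pure state is a character if and only if its moment problem is determinate
for every Hermitian element.
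\end{abstract}

\section{Introduction}

Let $\A$ be a commutative unital $^*$-algebra. An \emph{algebraic state} on $\A$ is a linear
functional $\omega$ with $\omega(1)=1$ and $\omega(a^*a)\ge0$ for all $a\in\A$. It is \emph{pure}
if it is an extreme point among these functionals, and a \emph{character} if it is multiplicative.
By Hamburger's theorem, every Hermitian element $a$ has a \emph{distribution} in the state
$\omega$, i.e.\ a positive measure $\mu$ on $\RR$ with $\int t^n\,d\mu=\omega(a^n)$ for all
$n\ge0$. If there is only one, then $\omega$ is said to be \emph{determinate on $a$}.

Characters are pure, but the converse fails already on $\CC[x,y]$. So one may ask what has to be
known about the distributions of some generators in order to conclude that a pure state is a
character.

For Banach $^*$-algebras no further assumption is needed, as Bucy and Maltese showed \cite{BM}.
The main result of Sch\"otz in \cite{Sch}, Theorem~5.17 there, treats unbounded elements: on a
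commutative, downwards closed abstract $O^*$-algebra, all pure states are characters if every
state fulfils the Stieltjes condition
\begin{equation}\label{eq:stieltjes}
  \sum\nolimits_{n=1}^\infty \omega(q^n)^{-1/(2n)}=\infty
\end{equation}
for all $q$ in a set of coercive elements whose products dominate a dense subalgebra. He later
obtained the same conclusion for radical ordered $^*$-algebras \cite[Theorem~5.18]{SchGN}. That is
a hypothesis on the order, and it does not apply to algebras on which only some of the pure
states are characters.

A parallel question asks when an algebraic state on $\CC[x_1,\dots,x_n]$ is the integral with
respect to a measure on $\RR^n$. Growth conditions are sufficient by Nussbaum's theorem \cite{Nus}
and its extensions \cite{IKKM,S20}. The strongest earlier criteria known to us ask for an
approximation property of $x_1,\dots,x_{n-1}$ instead. The criterion of Christensen and
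Schm\"udgen (\cite[Proposition~1]{S91}, quoted here from \cite[Theorem~0.4]{M2}) requires the
polynomials to be dense in $L^4$ of a distribution of $x_j$. Marshall's criterion
\cite[Theorem~0.1]{M2} requires polynomials $u_k$ with
\begin{equation}\label{eq:marshall}
  \omega\big((1-(1+x_j^2)\,u_k^*u_k)^2\big)\longrightarrow0 .
\end{equation}
Determinacy, in contrast, already follows from density in $L^p$ for one $p>2$. The gap between
the sufficient conditions and the known counterexamples was pointed out by Schm\"udgen in \cite{S91}.

Our main Theorem~\ref{thm:main} gives several conditions, each necessary and sufficient for an
individual pure state to be a character. The central one is that the distributions of generators
are \emph{tame} (Definition~\ref{def:tame}). One has
\[
  \text{Stieltjes condition}\ \Longrightarrow\ \text{density in }L^4\ \Longrightarrow\
  \text{tame}\ \Longrightarrow\ \text{determinate},
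\]
and for every $p>2$ there are tame measures for which both density in $L^p$ and
\eqref{eq:marshall} fail. The theorem contains \cite[Theorem~5.17]{Sch}, and its proof also
improves the Christensen--Schm\"udgen criterion (Corollary~\ref{cor:moment}).
Theorem~\ref{thm:generic} is the matching negative result. It shows that the polynomial bound in
the definition of tameness cannot be relaxed, and that density in $L^p$ is a sufficient condition
precisely for $p\ge4$, both for pure states and for the moment problem.

Section~\ref{sec:defs} recalls the setting of \cite{Sch} and two classical results on the moment
problem. In Section~\ref{sec:algebra}, multiplicativity of a pure state is reduced to an
approximation of resolvents; up to this point the arguments are adapted from
\cite{M1,M2,Sch,SchGN}. Section~\ref{sec:tame} contains the estimates that lead to the main
theorem. Finally, Section~\ref{sec:generic} proves sharpness by a category argument on $\CC[x,y]$.

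\textbf{Notation}: All $^*$-algebras are complex, associative, unital and commutative, and $\AH$
is the set of Hermitian elements of $\A$. If $\omega$ is a linear functional with
$\omega(a^*a)\ge0$ for all $a$, we write $\|a\|_\omega=\omega(a^*a)^{1/2}$ and
$(c\acts\omega)(a)=\omega(c^*ca)$. Distributions and determinacy are defined as above even if
$\omega$ is not normalized. Measures on $\RR$ are positive and have moments of all orders, and
$\|\cdot\|_p$ is the norm of $L^p(\mu)$.

\section{Abstract $O^*$-algebras}\label{sec:defs}

The following notions are those of \cite{Sch}, specialized to the commutative case.

\begin{definition}
A \emph{quasi-ordered $^*$-algebra} is a $^*$-algebra $\A$ with a subset $\AH^+\subseteq\AH$ that
contains $1$ and is stable under addition and under multiplication with all $c^*c$, $c\in\A$.
Write $a\lesssim b$ if $b-a\in\AH^+$. A linear functional is \emph{positive} if it is
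non-negative on $\AH^+$, and $\rho\le\omega$ means that $\omega-\rho$ is positive.

An \emph{abstract $O^*$-algebra} $(\A,\Omega)$ consists of such an algebra and an $\A$-submodule
$\Omega$ of its dual, such that the positive elements $\Omega^+$ of $\Omega$ span $\Omega$, and
such that $\AH^+$ is the set of Hermitian elements on which all of $\Omega^+$ is non-negative. It
is \emph{downwards closed} if $0\le\rho\le\omega$ with $\omega\in\Omega^+$ implies
$\rho\in\Omega$. Its \emph{states} are the $\omega\in\Omega^+$ with $\omega(1)=1$. The extreme
ones are its \emph{pure states} and the multiplicative ones its \emph{characters}. The seminorms
$\|\cdot\|_\omega$ with $\omega\in\Omega^+$ define the \emph{strong topology}.
\end{definition}

The span of all algebraic states of a $^*$-algebra, with the order they induce, gives a downwards
closed example. So does the span of the continuous algebraic states of a locally convex
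$^*$-algebra with continuous product \cite[Example~5.18]{Sch}. If $(\A,\Omega)$ is downwards
closed and $\omega$ is a pure state, then by \cite[Lemma~3.5]{Sch}
\begin{equation}\label{eq:pure}
  0\le\rho\le\omega\quad\Longrightarrow\quad\rho=\rho(1)\,\omega .
\end{equation}

We use two classical results about a measure $\mu$ on $\RR$.
\begin{itemize}
\item \emph{Riesz' criterion} (see \cite[Section~3]{PS}): $\mu$ is determinate if and only if
there are polynomials $r_n$ with $r_n(\I)=1$ and $\|r_n\|_2\to0$, and also if and only if
$\CC[t]$ is dense in $L^2((1+t^2)\mu)$.
\item \emph{The theorem of Berg and Christensen} \cite[Th\'eor\`eme~3]{BC}: if
$\sum_n(\int t^{2n}d\mu)^{-1/(2n)}=\infty$, then $\CC[t]$ is dense in $L^p(\mu)$ for all
$1\le p<\infty$.
\end{itemize}
Recall also that a non-negative polynomial on $\RR$ is a sum of squares. So pointwise inequalities
between real polynomials in one variable remain true when a Hermitian element is inserted.

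\section{Algebraic properties}\label{sec:algebra}

For a state $\omega$ define
\[
  \Mult_\omega=\{\,a\in\A \mid \omega(ab)=\omega(a)\omega(b)\text{ for all }b\in\A\,\}.
\]
This is a unital $^*$-subalgebra, and it is strongly closed by the Cauchy--Schwarz inequality. The
state is a character if and only if $\Mult_\omega=\A$.

\begin{definition}
A state $\omega$ \emph{resolves} $a\in\AH$ if for all $c\in\A$ and $\epsilon>0$ there is an
$r\in1+(a-\I)\A$ with $\|cr\|_\omega<\epsilon$.
\end{definition}

Given $c_1,\dots,c_k$, the element $c=1+\sum_jc_j^*c_j$ fulfils $c_j^*c_j\lesssim c^2$. So if
$\omega$ resolves $a$, then there is a net $r_\lambda=1-(a-\I)u_\lambda$ with
$\|cr_\lambda\|_\omega\to0$ for all $c$ at once, and even a sequence if $\A$ has countable
dimension. From $(1+a^2)u_\lambda^*u_\lambda=1-r_\lambda-r_\lambda^*+r_\lambda^*r_\lambda$ and
the Cauchy--Schwarz inequality we get
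\begin{equation}\label{eq:limit}
  \omega\big((1+a^2)\,u_\lambda^*u_\lambda\,b\big)\longrightarrow\omega(b)
  \qquad\text{for all }b\in\A .
\end{equation}
This is the limit relation that Marshall uses in \cite{M1,M2}. It takes the place of the inverse
of $1+a^2$ in the argument of \cite[Theorem~3.8]{Sch}:

\begin{proposition}\label{prop:resolve}
Let $\omega$ be a pure state of a downwards closed abstract $O^*$-algebra and $a\in\AH$. Then
$a\in\Mult_\omega$ if and only if $\omega$ resolves $a$.
\end{proposition}
\begin{proof}
If $a\in\Mult_\omega$, then $r=(a-\omega(a))/(\I-\omega(a))$ lies in $1+(a-\I)\A$, and
$\|cr\|_\omega=0$ for all $c$. Conversely, assume \eqref{eq:limit} and let
$\rho_\lambda=u_\lambda\acts\omega$. For $b\in\AH^+$ we have
\[
  0\le\rho_\lambda(b)\le\rho_\lambda\big((1+a^2)b\big)\longrightarrow\omega(b).
\]
As $\AH^+$ spans $\A$, a universal subnet of $(\rho_\lambda)$ converges pointwise to a linear
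functional $\rho$. It fulfils $0\le\rho\le\omega$ and $\rho((1+a^2)b)=\omega(b)$ for all $b$. By
\eqref{eq:pure}, $\rho=\kappa\omega$ with some $\kappa>0$. Hence
\[
  (a+1)\acts\omega+(a-1)\acts\omega=2\kappa^{-1}\omega .
\]
Both summands are positive, so they are multiples of $\omega$ by \eqref{eq:pure}. The same is
then true of their difference $b\mapsto4\omega(ab)$, which means that $a\in\Mult_\omega$.
\end{proof}

\begin{lemma}\label{lem:deformed}
If $c\acts\omega$ is determinate on $a\in\AH$ for every $c\in\A$, then the state $\omega$
resolves $a$.
\end{lemma}
\begin{proof}
Riesz' criterion for $c\acts\omega$ gives polynomials $r_n$ with $r_n(\I)=1$ and
$\|c\,r_n(a)\|_\omega\to0$, and $r_n(a)\in1+(a-\I)\A$.
\end{proof}

The hypothesis of this lemma is familiar as a condition for essential self-adjointness
\cite{DM,Nus}. Next we describe the sets on which multiplicativity has to be tested.

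\begin{definition}
A unital $^*$-subalgebra $\mathcal B$ of an abstract $O^*$-algebra is \emph{solid} if
$b^*b\lesssim h$ with $b\in\A$ and Hermitian $h\in\mathcal B$ implies $b\in\mathcal B$. A set
$G\subseteq\AH$ is \emph{total} if $\A$ is the only strongly closed solid unital $^*$-subalgebra
that contains $G$.
\end{definition}

Every set of Hermitian generators is total. So is the set $Q'$ of coercive elements in
\cite[Definition~5.13]{Sch}. Indeed, the assumption made there implies that a strongly dense set
of elements $b$ fulfils $b^*b\lesssim q^2$ with some $q$ in the algebra generated by $Q'$.

\begin{proposition}\label{prop:total}
A pure state $\omega$ of a downwards closed abstract $O^*$-algebra that resolves all elements of a
total set is a character.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:resolve} it suffices to show that $\Mult_\omega$ is solid. Let
$b^*b\lesssim h\in\Mult_\omega$, and let $a$ be the real or the imaginary part of $b$. Then
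$a^2\lesssim h$, and induction gives $\omega(c^*c\,a^{2n})\le\omega(h)^n\omega(c^*c)$ for all $c$
and $n$. So the distributions of $a$ in $c\acts\omega$ have compact support and are determinate.
Lemma~\ref{lem:deformed} and Proposition~\ref{prop:resolve} show that $a\in\Mult_\omega$.
\end{proof}

\section{Tame states}\label{sec:tame}

To resolve $a$ one has to control all the functionals $c\acts\omega$. We now do this with
information about $\omega$ alone. Purity is not needed before Theorem~\ref{thm:main}.

\begin{definition}\label{def:tame}
Let $\Phi\colon[1,\infty)\to[1,\infty)$ be any function. A probability measure $\mu$ on $\RR$ is
\emph{$\Phi$-approximable} if there are numbers $T_n\to\infty$ and functions
$f_n\in(t-\I)^{-1}+\CC[t]$ with
\[
  \|f_n\|_2\le T_n^{-1}\qquad\text{and}\qquad\|f_n\|_4\le\Phi(T_n).
\]
It is \emph{tame} if this holds with a \emph{polynomially bounded} $\Phi$, i.e.\ one for which
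there is a $K\ge0$ such that $\Phi(T)\le T^K$ for all large $T$. A state is \emph{tame on
$a\in\AH$} if $a$ has a tame distribution.
\end{definition}

If the polynomials are dense in $L^4(\mu)$, then $\mu$ is tame with $\Phi=1$. The definition also
allows the approximations to diverge in $L^4$.

\begin{lemma}\label{lem:stieltjes}
A state that fulfils \eqref{eq:stieltjes} for some $q\in\AH^+$ is tame on $q$.
\end{lemma}
\begin{proof}
By Stieltjes' theorem, $q$ has a distribution $\mu$ on $[0,\infty)$. Let $\nu$ be the symmetric
measure whose image under $t\mapsto t^2$ is $\mu$. Then $\int t^{2n}d\nu=\omega(q^n)$, so the
polynomials are dense in $L^4(\nu)$ by the theorem of Berg and Christensen. Taking even parts
shows that they are dense in $L^4(\mu)$.
\end{proof}

\begin{lemma}\label{lem:expectation}
Let the state $\omega$ be determinate on $a\in\AH$, with distribution $\mu$. Then there is a
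linear map $E\colon\A\to L^2(\mu)$ such that for all $b\in\A$ and $r\in\CC[t]$
\[
  \omega(r(a)b)=\int rE(b)\,d\mu,\qquad \|E(b)\|_2\le\|b\|_\omega,\qquad E(r(a)b)=rE(b).
\]
\end{lemma}
\begin{proof}
The polynomials are dense in $L^2(\mu)$ and $|\omega(r(a)b)|\le\|r\|_2\|b\|_\omega$. So the first
identity defines $E(b)$, and the estimate holds. Both sides of
$\int rE(ab)\,d\mu=\int rtE(b)\,d\mu$ are continuous in $r$ for the norm of $L^2((1+t^2)\mu)$. By
Riesz' criterion, this equation extends from polynomials to indicator functions of bounded Borel
sets. Thus $E(ab)=tE(b)$, and the last identity follows.
\end{proof}

\begin{proposition}\label{prop:tame}
If a state $\omega$ is tame on $a\in\AH$, then it is determinate on $a$ and resolves $a$.
\end{proposition}
\begin{proof}
Let $\|f_n\|_2\le T_n^{-1}$ and $\|f_n\|_4\le T_n^K$, and fix a power of two $m\ge2K+2$. The
polynomials $r_n=(t-\I)f_n$ fulfil $r_n(\I)=1$. Below, $C$ denotes constants independent of $n$.
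By H\"older's inequality,
\[
  \|r_n\|_2^2\le\|f_n\|_2^{2-2/m}\Big(\int|f_n|^2(1+t^2)^m d\mu\Big)^{1/m}
  \le C\,\|f_n\|_2^{2-2/m}\|f_n\|_4^{2/m}\le C\,T_n^{-1}.
\]
So $\mu$ is determinate and Lemma~\ref{lem:expectation} applies. Given $c\in\A$, put $h=c^*c$ and
$\rho_n=r_n(a)\acts\omega$. Then $\rho_n(1)=\|r_n\|_2^2$ and
\[
  \rho_n(h^m)=\int|f_n|^2E\big((1+a^2)h^m\big)\,d\mu
  \le\|f_n\|_4^2\,\|(1+a^2)h^m\|_\omega\le C\,T_n^{2K}.
\]
Iterating the Cauchy--Schwarz inequality $\rho_n(h^k)^2\le\rho_n(1)\rho_n(h^{2k})$ now yields
\[
  \|c\,r_n(a)\|_\omega^2=\rho_n(h)\le\rho_n(1)^{1-1/m}\rho_n(h^m)^{1/m}
  \le C\,T_n^{-1+(2K+1)/m}\longrightarrow0 .\qedhere
\]
\end{proof}

The control in $L^4$ can be traded for a very weak bound on moments. Say that $\omega$ has
\emph{order at most $\gamma$}, where $\gamma\ge1$, if for every $h\in\AH$ there is a $C>0$ with
$\omega(h^{2n})\le\exp(Cn^\gamma)$ for all $n\ge1$. For comparison, moments of size $(n!)^K$ obey
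such a bound for every $\gamma>1$, however large $K$ is, and log-normal moments do so for $\gamma=2$.

\begin{proposition}\label{prop:order}
Let the state $\omega$ have order at most $\gamma$, and let $a\in\AH$ have a distribution $\mu$
such that the polynomials are dense in $L^{p_0}(\mu)$ for some $p_0>4-2^{2-\gamma}$. Then $\omega$
resolves $a$.
\end{proposition}
\begin{proof}
Choose $p$ with $4-2^{2-\gamma}<p<\min\{p_0,4\}$ and put $\theta=1-p/4$. Then $p>2$ and
$0<\theta<2^{-\gamma}\le1/2$. There are $f_n\in(t-\I)^{-1}+\CC[t]$ with $\|f_n\|_{p_0}\to0$. By
H\"older's inequality, $r_n=(t-\I)f_n$ tends to zero in $L^p$. In particular $\mu$ is determinate.
It remains to show that, for fixed $c$, the number $\|c\,r(a)\|_\omega$ is bounded on the
polynomials $r$ with $\|r\|_p\le1$.

For such an $r$ let $h=c^*c$, $g_k=E(h^{2^k})$ and
$\alpha_k=(r(a)\acts\omega)(h^{2^k})=\int|r|^2g_k\,d\mu$. Lemma~\ref{lem:expectation} gives
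\[
  \|rg_k\|_2^2\le\alpha_{k+1}\qquad\text{and}\qquad\|g_k\|_2^2\le M_k:=\exp(C2^{k\gamma}).
\]
Apply H\"older's inequality with exponents $2$, $1/\theta$ and $2/(1-2\theta)$ to the product
$|r|^2|g_k|=|r|^{p/2}\,|rg_k|^{2\theta}\,|g_k|^{1-2\theta}$. This gives
$\alpha_k\le\alpha_{k+1}^\theta M_k$, hence
$\alpha_0\le\alpha_k^{\theta^k}\prod_{j<k}M_j^{\theta^j}$. Moreover, $\alpha_k\le\|r\|_4^2M_k$ and
$\theta2^\gamma<1$, so $\limsup_k\alpha_k^{\theta^k}\le1$. Consequently
$\alpha_0\le\exp(C/(1-\theta2^\gamma))$, which does not depend on $r$.
\end{proof}

No quantitative assumption is needed if determinacy is known for all elements. The use of a
dominating element in the next proof goes back to Nelson \cite{Nel}.

\begin{proposition}\label{prop:all}
A state $\omega$ that is determinate on every Hermitian element resolves every Hermitian element.
\end{proposition}
\begin{proof}
Given $a\in\AH$, $c\in\A$ and $\epsilon>0$, let $\mu$ be the distribution of $q=1+a^2+c^*c$. Note
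that $c^*c\lesssim q^2$ and $a^2\lesssim q^2$. Then also $a^{2m}\lesssim q^{2m}$ for all $m$,
because $q^{2m}-a^{2m}$ is the product of $q^2-a^2$ with a sum of squares. For odd $k$, the
homeomorphism $t\mapsto t^k$ maps $\mu$ to the distribution of $q^k$, which is determinate. So by
Riesz' criterion the polynomials are dense in $L^2((1+t^{2k})\mu)$.

Choose $R>0$ with $\int_{|t|>R}t^2d\mu\le\epsilon$. A sufficiently high power $w$ of
$(9R^2-t^2)/(9R^2+1)$ fulfils $w(\I)=1$ and $w^2\le\epsilon$ on $[-3R,3R]$. Next choose $m$ so
large that $4^{-m}\le\epsilon$ and $w(t)^2\le\epsilon+(t/2R)^{2m}$ on all of $\RR$. Then
$w(a)^2\lesssim\epsilon+(q/2R)^{2m}$. Finally, take an odd $k>m$ and polynomials $p_n$ that
converge to the indicator function of $[-R,R]$ in $L^2((1+t^{2k})\mu)$. The elements
\[
  r_n=\big(1-p_n(q)\big)+p_n(q)w(a)
\]
lie in $1+(a-\I)\A$, and
\[
  \|cr_n\|_\omega^2\le2\int t^2|1-p_n|^2d\mu+2\int t^2|p_n|^2\big(\epsilon+(t/2R)^{2m}\big)d\mu .
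\]
The limit of the right-hand side is at most $2\epsilon+4\epsilon\,\omega(q^2)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\A,\Omega)$ be a commutative, downwards closed abstract $O^*$-algebra and $G\subseteq\AH$ a
total set. For every pure state $\omega$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega$ is a character.
\item[(ii)] $\omega$ is tame on every $a\in G$.
\item[(iii)] For some $\gamma\ge1$, $\omega$ has order at most $\gamma$ and every $a\in G$ has a
distribution for which the polynomials are dense in some $L^p$ with $p>4-2^{2-\gamma}$.
\item[(iv)] $\omega$ is determinate on every $a\in\AH$.
\item[(v)] $c\acts\omega$ is determinate on every $a\in G$ for all $c\in\A$.
\end{enumerate}
In particular, pure states and characters coincide if all pure states are tame on $G$, or if all
states are determinate on $G$.
\end{theorem}
\begin{proof}
If $\omega$ is a character, then all distributions that occur are multiples of point masses, so
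(ii)--(v) hold. Conversely, each of (ii)--(v) implies that $\omega$ resolves all $a\in G$, by
Propositions~\ref{prop:tame}, \ref{prop:order}, \ref{prop:all} and Lemma~\ref{lem:deformed},
respectively. Then (i) follows from Proposition~\ref{prop:total}. For the last assertion, note
that $c\acts\omega$ is a multiple of a state and that characters are always pure
\cite[Proposition~3.3]{Sch}.
\end{proof}

With $G=Q'$ and Lemma~\ref{lem:stieltjes}, the implication (ii)$\Rightarrow$(i) yields
\cite[Theorem~5.17]{Sch}. For the moment problem we obtain:

\begin{corollary}\label{cor:moment}
An algebraic state on $\CC[x_1,\dots,x_n]$ that is tame on $x_1,\dots,x_{n-1}$ is the integral
with respect to a positive measure on $\RR^n$.
\end{corollary}
\begin{proof}
By \cite[Corollary~4.8]{M1}, in the form used in the proof of \cite[Theorem~0.1]{M2}, such a
measure exists if for each $a\in\{x_1,\dots,x_{n-1}\}$ some sequence of polynomials fulfils
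\eqref{eq:limit}. Proposition~\ref{prop:tame} provides these sequences.
\end{proof}

\begin{example}
Let $2<\alpha<4$, and let $\mu$ be the probability measure with masses $w_k$ proportional to
$2^{-\alpha k^2/2}$ at the points $2^k$, $k\ge1$. Then $\mu$ is tame, but the polynomials are not
dense in $L^p(\mu)$ for any $p>\alpha$. Moreover, there are no polynomials $u_n$ with
$(1+t^2)|u_n|^2\to1$ in $L^2(\mu)$.
\end{example}
\begin{proof}
Let $F_n=\prod_{j=1}^n(1-2^{-j}t)$ and $f_n=F_n/((t-\I)F_n(\I))$, so that $|f_n|\le|F_n|$ on
$\RR$. We have $F_n(2^k)=0$ for $k\le n$ and $|F_n(2^k)|\le2^{nk-n^2/2}\le2^{k^2/2}$ for $k>n$.
Hence
\[
  \|f_n\|_2^2\le C\,2^{-(\alpha-2)n^2/2}\qquad\text{and}\qquad
  \|f_n\|_4^4\le C\sum\nolimits_k2^{4nk-k^2}\le C'2^{4n^2},
\]
so $\mu$ is tame.

Non-density follows from the usual argument with a canonical product, cf.\ \cite{BS}. With
$F=\lim_nF_n$ and $\kappa=\prod_{j\ge1}(1-2^{-j})$ one has
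$|F_n'(2^k)|\ge|F'(2^k)|\ge\kappa^22^{k(k-3)/2}$ for $k\le n$. Lagrange interpolation gives
$\sum_{k\le n}h(2^k)/F_n'(2^k)=0$ if $\deg h\le n-2$. By dominated convergence,
$\sum_kh(2^k)/F'(2^k)=0$ for all polynomials $h$. So the function $g(2^k)=1/(w_kF'(2^k))$
annihilates the polynomials. If $p>\alpha$ and $p'$ is the conjugate exponent, then
$\alpha(p'-1)<p'$, and therefore $g$ and all its polynomial multiples lie in $L^{p'}(\mu)$.

If polynomials $u_n$ as in the last assertion existed, then $|u_n|\to(1+t^2)^{-1/2}$ in
$L^4(\mu)$. Put $h_m=F_m/(1-t/2)$. In $\int u_nh_mg\,d\mu=0$, estimate the term at $t=2$ by the
others and let $n\to\infty$. This gives
\[
  \frac{\kappa}{\sqrt5\,|F'(2)|}\le\sum_{k>m}2^{-k}\frac{|h_m(2^k)|}{|F'(2^k)|}\le2^{1-m}\kappa^{-2},
\]
because $|h_m(2^k)|\le2^{(k-1)(k-2)/2}$ for $k>m$. This is false for large $m$.
\end{proof}

In particular, the integral with respect to $\mu\otimes\mu$ is tame on both coordinates, while
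neither coordinate fulfils \eqref{eq:stieltjes}, the $L^4$-condition or \eqref{eq:marshall}. For
the last of these, restrict to the line on which the other coordinate equals $2$.

\section{Generic states}\label{sec:generic}

To see that the hypotheses cannot be relaxed, consider $\CC[x,y]$ with all its algebraic states.
Let $P=\RR[x,y]$, and let $P^*$ be its dual with the topology of pointwise convergence. The closed
cone $\Cone=\{L\in P^*\mid L(f^2)\ge0\text{ for all }f\in P\}$ is completely metrizable, and the
algebraic states correspond to the $L\in\Cone$ with $L(1)=1$. An arbitrary $L\in P^*$ is called
\emph{definite on} a subspace $V$ if $L(f^2)>0$ for all $f\in V\setminus\{0\}$. The Lebesgue
integral $J$ over $[0,1]^2$ is definite on $P$. The coefficient of $x^ky^l$ in $f$ is denoted by
$f_{kl}$, and for $w\ge1$ we let $P^w_N$ be the span of the $x^ky^l$ with $k+wl\le N$.

The next lemma is standard; inductive extensions of this kind go back to \cite{S79}.

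\begin{lemma}\label{lem:extend}
(a) Let $Q$ be a quadratic form on the span of finitely many monomials that is positive definite
on the span $V$ of some of them. Then $Q(f)+\lambda\sum_{x^ky^l\notin V}f_{kl}^2$ is positive
definite for all large $\lambda$.

(b) If $w,N\in\NN$ and $L\in P^*$ is definite on $P^w_N$, then some element of $\Cone$ agrees with
$L$ on $P^w_{2N}$.
\end{lemma}
\begin{proof}
For (a), the Schur complement of the block belonging to $V$ is a fixed matrix plus $\lambda$ times
the identity. For (b), add $\lambda J(x^ky^l)$ to $L(x^ky^l)$ whenever $k+wl=2N+2$. For
$f\in P^w_{N+1}$ this adds $\lambda J(g^2)$ to $L(f^2)$, where $g$ consists of the terms of $f$
with $k+wl=N+1$. By (a), the new functional is definite on $P^w_{N+1}$ for large $\lambda$. Now
iterate. The value on each monomial is changed at most once, so the limit exists, and it lies in
$\Cone$.
\end{proof}

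Let $\Res$ be the set of finite products of polynomials $(\lambda^2-t^2)/(\lambda^2+1)$ with
$\lambda\in\RR$. Every $r\in\Res$ fulfils $r(\I)=1$. The properties of interest are encoded by the
following sets of non-negative polynomials:
\begin{align*}
  \Sigma_p&=\{\,s\in\RR[t]\mid s\ge|r|^p\text{ on $\RR$ for some }r\in\Res\,\},\\
  \Sigma_{\Phi,T_0}&=\{\,T^2r^2+\Phi(T)^{-4}r^4\mid r\in\Res,\ T\ge T_0\,\}.
\end{align*}
We will show that every element of $\Cone$ can be perturbed so that it becomes small on some
member of such a set. Up to Proposition~\ref{prop:lp}, fix $L_0\in\Cone$, an integer $d\ge1$,
numbers $\epsilon,\eta>0$ and the open neighbourhood
\[
  W=\{\,L\in P^*\mid|L(x^ky^l)-L_0(x^ky^l)|<\eta\text{ whenever }k+l\le2d\,\}.
\]
Let $B_n$ be the span of the $x^ky^l$ with $k\le n$ and $l\le d$. If $N\ge d^2$ and
$w=\lfloor N/d\rfloor$, then $wd\le N<w(d+1)$, and so
\begin{equation}\label{eq:triangle}
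  P^w_N\subseteq B_N\qquad\text{and}\qquad x^ky^l\in P^w_{2N}\text{ whenever }k+l\le2d .
\end{equation}

In the following, $\Lambda\ge1$ is a parameter that is always chosen last. The letters $c,C$
denote positive constants that depend neither on $\Lambda$ nor on the polynomial $f$, and
$|f|_\Lambda^2=\sum f_{kl}^2\Lambda^{2k}$. For odd $n$ let $Z_n=\{\pm1,\dots,\pm(n+1)/2\}$ and
\[
  u_n(t)=\prod_{z\in Z_n}(1-t/z),\qquad
  M_{n,\Lambda}(f)=\Lambda^{-2d-1}\sum_{z\in Z_n}\int_0^1f(z\Lambda,y)\,dy .
\]
The functional $M_{n,\Lambda}$ vanishes on multiples of $u_n(x/\Lambda)$, and
$M_{n,\Lambda}(x^ky^l)\to0$ for $k\le2d$ as $\Lambda\to\infty$. Since $Z_n$ has $n+1$ points,
every $f=\sum_{l=0}^dh_l(x)y^l$ fulfils
\begin{equation}\label{eq:lines}
  M_{n,\Lambda}(f^2)\ge c\,\Lambda^{-2d-1}\sum_{l=0}^d\sum_{z\in Z_n}h_l(z\Lambda)^2
  \ge c'\Lambda^{-2d-1}\sum_{l\,:\,\deg h_l\le n}|h_l|_\Lambda^2 .
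\end{equation}

The first step makes the distribution of $x$ finitely supported, at the price of keeping
positivity only on a subspace.

\begin{lemma}\label{lem:start}
There is an $m\in\NN$ such that for every odd $n\ge d$ there are $L\in W$ and $v\in\Res$ with
$\deg v=n+m$, with $L(v(x)h(x))=0$ for all $h\in\RR[t]$, and with $L(f^2)\ge0$ for all
$f\in\RR[x]+B_n$.
\end{lemma}
\begin{proof}
Adding a small multiple of $J$ to $L_0$ gives an $L_0'\in W$ that is definite on $P$. Give $P$ the
inner product $\langle f,g\rangle=L_0'(fg)$. Let $X$ be the symmetric operator on $B_{2d}$ that
multiplies with $x$ and then projects orthogonally onto $B_{2d}$. Then $X^ky^l=x^ky^l$ for
$k\le2d$ and $l\le d$. Define $L_1\in P^*$ by
\[
  L_1(x^ky^l)=\langle X^k1,y^l\rangle\ \text{ if }l\le d,\qquad
  L_1(x^ky^l)=L_0'(x^ky^l)\ \text{ if }l>d .
\]
It agrees with $L_0'$ on all monomials with $k\le2d$. For $f=\sum_{l=0}^dh_l(x)y^l$ write
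$g=f-h_0(x)$ and $\tilde f=\sum_lh_l(X)y^l$. As $L_1(h(x)f)=\langle h(X)1,\tilde f\rangle$ for all
$h\in\RR[t]$, we get
\[
  L_1(f^2)=\langle\tilde f,\tilde f\rangle+Q(g)\ge Q(g),\qquad\text{where }
  Q(g)=L_1(g^2)-\langle\tilde g,\tilde g\rangle .
\]
The form $Q$ vanishes for $g\in B_d$.

Fix $\delta>0$ with $L_1+\delta M_{2d+1,1}\in W$ and put $L=L_1+\delta M_{2d+1,1}+M_{n,\Lambda}$.
Then $L\in W$ for large $\Lambda$. For $f\in\RR[x]+B_n$, inequality \eqref{eq:lines} gives
\[
  L(f^2)\ge Q(g)+c\,\delta\sum_{l=1}^d\sum_{z\in Z_{2d+1}}h_l(z)^2+c\,\Lambda\sum_{k>d,\ l\ge1}g_{kl}^2 .
\]
The sum of the first two terms is a quadratic form in $g$ that is positive definite for
$g\in B_d$. So the right-hand side is non-negative for large $\Lambda$ by
Lemma~\ref{lem:extend}(a).

On $\RR[x]$, the functional $L$ is a combination of evaluations at the eigenvalues of $X$ and at
the points of $Z_{2d+1}$ and $\Lambda Z_n$. Choose $v_0\in\Res$, independent of $n$, that vanishes
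on the first two of these sets. Then $v(t)=v_0(t)u_n(t/\Lambda)/u_n(\I/\Lambda)$ and
$m=\deg v_0+1$ are as required.
\end{proof}

\begin{proposition}\label{prop:phi}
If $\Phi$ is not polynomially bounded and $T_0\ge1$, then there are $L\in W\cap\Cone$ and
$s\in\Sigma_{\Phi,T_0}$ with $L(s(x))<\epsilon$.
\end{proposition}
\begin{proof}
Take $L$ and $v$ from Lemma~\ref{lem:start}, with $N=n+m$ so large that
$w=\lfloor N/d\rfloor\ge\max\{d,m\}$. Then \eqref{eq:triangle} holds, and even
$P^w_N\subseteq\RR[x]+B_n$. Define
\[
  L_\Lambda(f)=L(f)+\Lambda^{-1/2}J(f)+\Lambda^{-2N-1}J\big(f(\Lambda x,\Lambda^wy)\big).
\]
On $P^w_{2N}$ this differs from $L$ by $O(\Lambda^{-1/2})$, so $L_\Lambda\in W$ for large
$\Lambda$. Split $f\in P^w_{2N}$ into $f_1\in P^w_N$ and the sum $f_2$ of its remaining terms. As
$L(f_1^2)\ge0$,
\[
  L_\Lambda(f^2)\ge c\,\Lambda^{-1/2}|f_1|_1^2-C\,|f_1|_1|f_2|_1+(c\Lambda-C)\,|f_2|_1^2 .
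\]
So $L_\Lambda$ is definite on $P^w_{2N}$ for large $\Lambda$. By Lemma~\ref{lem:extend}(b), it
agrees on $P^w_{4N}$, which contains $v(x)^2$ and $v(x)^4$, with an element of $W\cap\Cone$.
Moreover, $L_\Lambda(v(x)^2)\le C\Lambda^{-1/2}$ and $L_\Lambda(v(x)^4)\le C\Lambda^{2N}$. With
$\Lambda=T^6$ this gives
\[
  L_\Lambda\big(T^2v(x)^2+\Phi(T)^{-4}v(x)^4\big)\le C\,T^{-1}+C\,T^{12N}\Phi(T)^{-4}.
\]
There are arbitrarily large $T$ with $\Phi(T)>T^{3N+1}$, and a sufficiently large one proves the claim.
\end{proof}

For $\Sigma_p$ we restore positivity for one power of $y$ at a time. Let $V(j,n,N)$ be the span of
$B_n$ and of the $x^ky^l$ with $k\le N$ and $l\le j$. In the following proof, $N$ is about $pn/2$,
while the estimate of the mixed terms needs $N$ to stay below $2n$. This is where $p<4$ is used.

\begin{lemma}\label{lem:induction}
Let $2<p<4$. For every $j\in\{0,\dots,d\}$ there are integers $n,N$ with
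$d^2\le n\le N\le2n-3d$, a functional $L\in W$ that is definite on $V(j,n,N)$, and an
$s\in\Sigma_p$ with $\deg s\le2N$ and $L(s(x))<\epsilon$.
\end{lemma}
\begin{proof}
For a real polynomial $u$ of degree $D\ge1$ and $\delta>0$, put
\[
  \hat u=u^2\,\big(|u(0)|^{p-2}+\delta+Ct^{2e}\big),\qquad e=\lceil(p-2)D/2\rceil ,
\]
with $C$ so large that the bracket dominates $|u|^{p-2}$ on $\RR$. Then $\hat u\ge|u|^p$, the
degree of $\hat u$ is even and lies between $2D$ and $pD+2$, and $\hat u(0)\to|u(0)|^p$ as
$\delta\to0$.

For $j=0$ take $L$ and $v$ from Lemma~\ref{lem:start}, and let $s=\hat v$ and $N=\frac12\deg s$.
Then $L(s(x))=0$, and $n\le N\le p(n+m)/2+1\le2n-3d$ if $n$ is large. Adding a small multiple of
$J$ to $L$ completes this case.

Now let $n,N,L,s$ be given for some $j<d$, and let $r\in\Res$ with $s\ge|r|^p$. Put
$w=\lceil(N-n)/(j+1)\rceil\ge0$. Then $w(j+1)<N-n+d$, so $N\le2n-3d$ yields
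\begin{equation}\label{eq:weight}
  N-n\le w(j+1)\qquad\text{and}\qquad2w(j+1)\le N-d-1 .
\end{equation}
Choose an odd $n'\ge n$ with $N+p(n'+1)/2+1\le2n'-3d$. Let $u=u_{n'}$. As $u(0)=1$, we can choose
$\hat u$ with $\hat u(0)L(s(x))<\epsilon$. Put
\[
  N'=N+\tfrac12\deg\hat u,\qquad s'(t)=s(t)\,\hat u(t/\Lambda),\qquad
  r'(t)=r(t)\,\frac{u(t/\Lambda)}{u(\I/\Lambda)} .
\]
Then $n'\le N'\le2n'-3d$ and $\deg s'\le2N'$. Also $r'\in\Res$, and $s'\ge|r'|^p$ because
$u(\I/\Lambda)\ge1$. Define $L'=L+S+M_{n',\Lambda}$, where
\[
  S(x^ky^l)=\begin{cases}\Lambda^{k+wl-2N-1}J(x^ky^l)&\text{if }l\le2j+2,\\0&\text{if }l>2j+2.\end{cases}
\]
By \eqref{eq:weight},
\begin{equation}\label{eq:small}
  |S(x^ky^l)|\le\Lambda^{k-N-d-2}\qquad\text{for all }k,l .
\end{equation}
As $N\ge d$, this shows that $L'\in W$ for large $\Lambda$. Furthermore,
$M_{n',\Lambda}(s'(x))=0$, and for $\Lambda\to\infty$
\[
  S(s'(x))=\Lambda^{-2N-1}\int_0^1s(\Lambda t)\hat u(t)\,dt\longrightarrow0,\qquad
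  L(s'(x))\longrightarrow\hat u(0)L(s(x)).
\]
So $L'(s'(x))<\epsilon$ for large $\Lambda$.

It remains to show that $L'$ is definite on $V'=V(j+1,n',N')$, a space that does not depend on
$\Lambda$. Write $f\in V'$ as $f_1+f_2$, where $f_1$ contains the terms with $l\le j+1$. Then
$f_2\in B_{n'}$. Define $\xi,\zeta\ge0$ by
\[
  \xi^2=\sum_{k,\ l\le j+1}f_{kl}^2\,\Lambda^{2(k+wl-N)-1},\qquad
  \zeta^2=\sum_{k,\ l>j+1}f_{kl}^2\,\Lambda^{2(k-d)-1},
\]
so that $|f_1|_\Lambda\le\Lambda^{N+1/2}\xi$ and $|f_2|_\Lambda=\Lambda^{d+1/2}\zeta$. The
definition of $S$, \eqref{eq:small} and \eqref{eq:lines} give
\begin{gather*}
  S(f_1^2)=\Lambda^{-2N-1}J\big(f_1(\Lambda x,\Lambda^wy)^2\big)\ge c\,\xi^2,\qquad S(f_2^2)=0,\\
  |S(f_1f_2)|\le C\Lambda^{-N-d-2}|f_1|_\Lambda|f_2|_\Lambda\le C\Lambda^{-1}\xi\zeta,\qquad
  M_{n',\Lambda}(f^2)\ge c\,\zeta^2 .
\end{gather*}
Hence $L'(f^2)\ge L(f^2)+\frac c2(\xi^2+\zeta^2)$ for large $\Lambda$. A monomial $x^ky^l\in V'$
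that is not in $V(j,n,N)$ is of one of three kinds:
\begin{itemize}
\item $l\le j$ and $k>N$;
\item $l=j+1$ and $k>n$, in which case $k+wl>N$ by \eqref{eq:weight};
\item $l>j+1$ and $k>n\ge d$.
\end{itemize}
In each case $f_{kl}^2$ has weight at least $\Lambda$ in $\xi^2+\zeta^2$. As $L$ is definite on
$V(j,n,N)$, Lemma~\ref{lem:extend}(a) shows that $L'$ is definite on $V'$ for large $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:lp}
If $2<p<4$, then there are $L\in W\cap\Cone$ and $s\in\Sigma_p$ with $L(s(x))<\epsilon$.
\end{proposition}
\begin{proof}
Take $j=d$ in Lemma~\ref{lem:induction}, so that $V(d,n,N)=B_N$, and let $w=\lfloor N/d\rfloor$.
By \eqref{eq:triangle}, Lemma~\ref{lem:extend}(b) applies and produces an element of $W\cap\Cone$.
It does not change the value on $s(x)\in P^w_{2N}$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\Phi\colon[1,\infty)\to[1,\infty)$ be not polynomially bounded. Then the algebraic states of
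$\CC[x,y]$ contain a weak-$^*$-dense $G_\delta$-set of states $\omega$ with the following
property: for each $a\in\{x,y,1+x^2,1+y^2\}$, the distribution $\mu$ of $a$ is unique and
$\Phi$-approximable, and the polynomials are dense in $L^p(\mu)$ for all $1\le p<4$. This set
contains a pure state that is not a character and has no representing measure on $\RR^2$.
\end{theorem}
\begin{proof}
Let $\Sigma$ run through the countably many sets $\Sigma_{4-1/k}$ and $\Sigma_{\Phi,k}$,
$k\ge1$, and let $\mathcal G$ be the set of all $L\in\Cone$ with
\[
  \inf_{s\in\Sigma}L(s(x))=\inf_{s\in\Sigma}L(s(y))=0\qquad\text{for all these }\Sigma .
\]
The condition that one of these infima is less than a given $\epsilon>0$ defines an open subset of
$\Cone$. It is dense by Propositions~\ref{prop:phi} and \ref{prop:lp} and the symmetry between $x$
and $y$. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$-set in $\Cone$. As $\mathcal G$ is
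stable under positive scalars, the states in $\mathcal G$ form a dense $G_\delta$-set of states.

Let $\omega\in\mathcal G$ be a state and $\mu$ a distribution of $x$ or of $y$. For $r\in\Res$,
the function $f=r/(t-\I)$ lies in $(t-\I)^{-1}+\CC[t]$ and fulfils $|f|\le|r|$. So the sets
$\Sigma_{\Phi,k}$ show that $\mu$ is $\Phi$-approximable. The sets $\Sigma_{4-1/k}$ show that
$\inf_{r\in\Res}\|r\|_p=0$ for all $p<4$. Thus $\mu$ is determinate, and $(t-\I)^{-1}$ lies in the
closure of $\CC[t]$ in $L^p(\mu)$. Since $h/(t-\I)\in h(\I)(t-\I)^{-1}+\CC[t]$ for every
polynomial $h$, this closure is stable under multiplication with $(t-\I)^{-1}$, and by conjugation
also with $(t+\I)^{-1}$. By the Stone--Weierstrass theorem it contains $C_0(\RR)$, so it is all of
$L^p(\mu)$. Every $r\in\Res$ has the form $R(1+t^2)$, where $R$ is a product of factors
$1-t/(1+\lambda^2)$, and $|R(\I)|\ge1$. So the same argument, with $R/R(\I)$ in place of $r$,
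applies to the image of $\mu$ under $t\mapsto1+t^2$. This treats $1+x^2$ and $1+y^2$.

It remains to find a pure state. By \cite{BCJ,S79} there is a polynomial $f\ge0$ on $\RR^2$ on
which some element of $\Cone$ is negative. By density, $L(f)<0$ for some $L\in\mathcal G$. Choose
a sequence $(e_j)$ of sums of squares with $\sum_jL(e_j)\le1$ that contains a positive multiple of
every monomial $x^{2k}y^{2l}$ and, for each $\Sigma$, infinitely many terms of each of the forms
$s(x)$ and $s(y)$ with $s\in\Sigma$. This is possible because $L\in\mathcal G$. The function
$H(\rho)=\sum_j\rho(e_j)$ on $\Cone$ is additive, homogeneous and lower semicontinuous. Because of
$\rho(x^ky^l)^2\le\rho(1)\rho(x^{2k}y^{2l})$, it vanishes only at $0$, and the convex set
$\{\rho\in\Cone\mid H(\rho)\le1\}$ is compact. By the Krein--Milman theorem this set has an extreme
point $\rho$ with $\rho(f)<0$, and necessarily $H(\rho)=1$.

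If $\rho=\rho_1+\rho_2$ with non-zero $\rho_1,\rho_2\in\Cone$, then $\rho$ is a proper convex
combination of $\rho_1/H(\rho_1)$ and $\rho_2/H(\rho_2)$, so both are equal to $\rho$. Hence
$\omega=\rho/\rho(1)$ is a pure state. It lies in $\mathcal G$ because $\omega(e_j)\to0$. As
$\omega(f)<0$, it has no representing measure. In particular it is not a character, because
characters are evaluations at points of $\RR^2$.
\end{proof}

The polynomial algebra with all its algebraic states is downwards closed. The set $\{x,y\}$ is
total, and so is $\{1+x^2,1+y^2\}$, which consists of coercive elements as in \cite{Sch}.
Together with Section~\ref{sec:tame} this determines both thresholds:

\begin{corollary}
The implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:main} holds in general with tameness
replaced by
\begin{itemize}
\item $\Phi$-approximability if and only if $\Phi$ is polynomially bounded;
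\item density of the polynomials in $L^p$, where $1\le p<\infty$, if and only if $p\ge4$.
\end{itemize}
The same is true for Corollary~\ref{cor:moment}, even if the hypothesis is imposed on all coordinates.
\end{corollary}

Theorem~\ref{thm:generic} also shows that the bound on the order cannot be dropped from condition
(iii) of Theorem~\ref{thm:main}, and that condition (iv) cannot be tested on generators alone.

\end{document}
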